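\documentclass[letterpaper,11pt]{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm,booktabs}
\usepackage[hidelinks]{hyperref}

\theoremstyle{plain}
\newtheorem{theorem}{Theorem}
\newtheorem{proposition}{Proposition}
\newtheorem{corollary}{Corollary}
\newtheorem*{fact}{Fact}
\theoremstyle{definition}
\newtheorem{definition}{Definition}
\newtheorem{remark}{Remark}
\newtheorem{algr}{Algorithm}

\newcommand{\Hm}{\mathsf{H}}
\newcommand{\PD}{\mathsf{PD}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\Lc}{\mathcal{L}}
\newcommand{\I}{\mathcal{I}}
\newcommand{\eps}{\varepsilon}

\title{Optimal Levelset Persistent Cycles from a Stack of Dual Graphs}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
An interval of levelset zigzag persistence is represented by a sequence of cycles, and one would like this sequence to be as light as possible. Dey, Hou, and Pulavarthy showed that on a weak $(p+1)$-pseudomanifold with $n$ simplices, an optimal sequence of $p$-cycles can be found in $O(n^2)$ time for each of the four types of intervals. Their proof takes three algorithms, two of which have two phases. We give a short proof with a single algorithm. Consecutive cycles differ by boundaries of $(p+1)$-chains, and we take the tail sums of these chains as unknowns. The definition of the cycles then reads as a cut problem on a stack of copies of the dual graph, which two minimum cuts solve. We also point out that the filtration used to pose the problem can have extra intervals that are not levelset intervals, and that for $p\ge2$ the problem is NP-hard on these.
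\end{abstract}

\section{Introduction}

A barcode records when homological features appear and disappear, but not where they are. Representative cycles supply the location, and light representatives are the most informative. In the \emph{levelset zigzag} persistence~\cite{CdSM} of a piecewise linear (PL) function, a feature travels with the levelsets, so it calls for a new cycle after each critical value. Dey, Hou, and Pulavarthy~\cite{DHP} formalized this as a sequence of \emph{levelset persistent cycles}, and asked for a sequence of least total weight. Each end of a levelset interval is open or closed, so the problem comes in four types.

Finding a lightest cycle under homological constraints is usually NP-hard~\cite{CF,DHM}. Codimension one offers exceptions, because there boundaries are cuts of a dual graph. Chen and Freedman~\cite{CF} used this for embedded complexes. Dey, Hou, and Mandal~\cite{DHM} used it for finite intervals of standard persistence on the following complexes.

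\begin{definition}
A simplicial complex is a \emph{weak $(p+1)$-pseudomanifold} if none of its $p$-simplices is a face of three or more $(p+1)$-simplices.
\end{definition}

The main theorem of~\cite{DHP} says that on such a complex, for $p\ge1$, an optimal sequence of levelset persistent $p$-cycles can be computed in $O(n^2)$ time for a levelset interval of any type. The proof there, the only one we know of, treats the types separately. For an open-open interval it extracts a closed pseudomanifold and alternates sources and sinks along it. For a closed-open interval it splits the complex into components, solves a cut problem in each, and selects among them by a second cut problem with augmenting edges. Several steps are justified by simulating a zigzag persistence algorithm. The closed-closed case is given in outline.

In this paper, we prove the theorem by a change of variables. Consecutive cycles satisfy $z_{i-1}+z_i=\partial A_i$ for some chains $A_b,\dots,A_d$. In terms of the tail sums $B_i=A_{i+1}+\dots+A_d$, every constraint and every cost compares just two bits, so the problem is a cut problem as it stands. We need no components, no augmenting edges, and no persistence algorithm, and monkey saddles require no attention. One short argument, Proposition~\ref{prop:cut}, serves all four types. Section~\ref{sec:comp} gives the proof.

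For a closed-closed interval, both~\cite{DHP} and our algorithm need the complexes at birth and at death to lie on opposite sides of a level. Section~\ref{sec:classical} shows that this holds for every interval of the levelset barcode, using the standard structure theorem for interlevel sets. A correction is needed here. The problem is posed on a coarsened filtration, and~\cite[Theorem~3 and Proposition~1]{DHP} assert that its barcode is the levelset barcode and that the separation always holds. In fact the coarsening can create extra intervals, which are not separated. They are not levelset intervals, and for $p\ge2$ no polynomial algorithm handles them unless $\mathrm{P}=\mathrm{NP}$. We do not determine their complexity for $p=1$.

Several ingredients come from earlier work. The dual graph with an outer vertex and infinite weights is that of~\cite{DHM}. The chains $A_i$ and their tail sums occur inside the correctness proofs of~\cite{DHP}, and Dey, Hou, and Morozov~\cite{apex} obtain zigzag representatives, without optimality, from boundaries of partial sums. Layered graphs are an established way to find several coupled surfaces in image segmentation~\cite{LWCS,DB}. Separating two terminal pairs by two minimum cuts is familiar from two-commodity flows~\cite{Hu}. Our contribution is to make the tail sums the unknowns of the cut problem.

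\section{Preliminaries}

\subsection{Simplicial homology}
Coefficients are in $\mathbb{Z}_2$. We identify a chain with its set of simplices, so addition is symmetric difference. For a subcomplex $X$, the chain $c\cap X$ consists of the simplices of $c$ lying in $X$.

\subsection{Zigzag filtrations and barcodes}
A \emph{zigzag filtration} $\mathcal{X}$ is a finite sequence of complexes in which each is included in, or includes, the next. The module $\Hm_p(\mathcal{X})$ is a direct sum of \emph{interval modules}, each of which is $\mathbb{Z}_2$ along an interval of positions, with identity maps, and is zero elsewhere. The multiset of these intervals is unique~\cite{CdS}. It is the \emph{barcode} $\PD_p(\mathcal{X})$.

\subsection{Graph cuts}
Graphs are undirected, may have loops and parallel edges, and carry edge weights in $[0,\infty]$. A vertex set $S$ \emph{splits} a pair of vertices if it contains exactly one of them. An edge \emph{crosses} $S$ if $S$ splits its ends, and $w(S)$ is the total weight of the crossing edges. Given disjoint sets of sources and sinks, a \emph{minimum cut} is a lightest $S$ containing all sources and no sink. With $V$ vertices and $E$ edges, one can be found in $O(VE+E^{31/16}\log^2V)$ time~\cite{Orlin}.

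\subsection{Dual graphs}
The \emph{dual graph} of a weak $(p+1)$-pseudomanifold has as vertices the $(p+1)$-simplices and an outer vertex $o$. Each $p$-simplex $\sigma$ is an edge joining its two $(p+1)$-cofaces, where $o$ stands in for any missing coface. A $(p+1)$-chain $B$ is thus a vertex set avoiding $o$, and
\begin{equation}\label{eq:dual}
\text{the edge $\sigma$ crosses $B$}\iff\sigma\in\partial B.
\end{equation}

\section{Problem statement}

We recall the setting of~\cite{DHP} in lighter notation. Let $p\ge1$, and let $K$ be a weak $(p+1)$-pseudomanifold with $n$ simplices. Each $p$-simplex $\sigma$ has a finite weight $w(\sigma)\ge0$, and the weight of a $p$-chain is the sum over its simplices. Let $f:|K|\to\mathbb{R}$ be a PL function with distinct values on the vertices.

\subsection{Levelset filtrations}
A value $\alpha$ is \emph{$p$-th critical} if, for small $\eps>0$, one of the maps
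\begin{equation}\label{eq:crit}
\Hm_p\big(f^{-1}(\alpha-\eps)\big)\to \Hm_p\big(f^{-1}[\alpha-\eps,\alpha+\eps]\big)\leftarrow \Hm_p\big(f^{-1}(\alpha+\eps)\big)
\end{equation}
fails to be an isomorphism. Let $\alpha_1<\dots<\alpha_m$ be these values, attained at vertices $v_1,\dots,v_m$, and put $\alpha_0=-\infty$, $\alpha_{m+1}=\infty$. As in~\cite{DHP}, $K$ is assumed \emph{compatible}: $f$ takes at most one of $\alpha_1,\dots,\alpha_m$ on any closed simplex.

Write $K(s,t)$, $K[s,t]$, and so on for the subcomplex spanned by the vertices with values in the indicated real interval. The \emph{regular complexes} $R_i=K(\alpha_i,\alpha_{i+1})$ and the \emph{critical complexes} $C_i=K(\alpha_{i-1},\alpha_{i+1})$ form the filtration
\[
\Lc:\ R_0\hookrightarrow C_1\hookleftarrow R_1\hookrightarrow\cdots\hookrightarrow C_m\hookleftarrow R_m .
\]
Fix a refinement $\F:K_0\leftrightarrow K_1\leftrightarrow\dots\leftrightarrow K_r$ of $\Lc$ in which $K_j$ and $K_{j+1}$ differ by one simplex $\sigma_j$. Forward arrows of $\Lc$ are refined by adding lower stars of vertices, and backward arrows by deleting upper stars, both in increasing order of $f$. The order within a star is arbitrary, subject to each $K_j$ being a complex.

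The input is an interval $[K_\beta,K_\delta]\in\PD_p(\F)$ that contains a complex of $\Lc$ and has a \emph{creator} $\sigma_{\beta-1}$ and a \emph{destroyer} $\sigma_\delta$. Its type and its endpoints $\alpha_b,\alpha_d$ are read off as follows.
\begin{itemize}
\item The birth is \emph{closed} if the first complex of $\Lc$ in the interval is $C_b$, and \emph{open} if it is $R_b$. The creator is an added $p$-simplex in the first case, and a deleted $(p+1)$-simplex in the second.
\item The death is \emph{closed} if the last complex of $\Lc$ in the interval is $C_d$, and \emph{open} if it is $R_{d-1}$. The destroyer is a deleted $p$-simplex in the first case, and an added $(p+1)$-simplex in the second.
\end{itemize}
We have $b\le d$, and $b=d$ is possible only when both ends are closed.

\begin{definition}[Admissible interval]
Such an interval is \emph{admissible} if it has an open end, or if it is closed-closed with $K_\beta\subseteq K(-\infty,\alpha_b]$ and $K_\delta\subseteq K[\alpha_d,\infty)$.
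\end{definition}

Theorem~\ref{thm:classical} will show that the admissible intervals are exactly the intervals of the $p$-th levelset zigzag barcode of $f$.

\subsection{Levelset persistent cycles}

\begin{definition}[{\cite[Definitions 5--8]{DHP}}]\label{def:cyc}
A sequence of \emph{levelset persistent $p$-cycles} for the interval consists of $p$-cycles $z_{b-1},z_b,\dots,z_d$ with these properties.
\begin{enumerate}
\item $z_i\subseteq R_i$ for $b\le i<d$.
\item $z_{i-1}$ and $z_i$ are homologous in $C_i$ for $b\le i\le d$.
\item At a closed birth, $\sigma_{\beta-1}\in z_{b-1}\subseteq K_\beta$. At an open birth, $z_{b-1}=0$ and $[z_b]$ is the non-zero element of the kernel of $\Hm_p(K_\beta)\to\Hm_p(K_{\beta-1})$.
\item At a closed death, $\sigma_\delta\in z_d\subseteq K_\delta$. At an open death, $z_d=0$ and $[z_{d-1}]$ is the non-zero element of the kernel of $\Hm_p(K_\delta)\to\Hm_p(K_{\delta+1})$.
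\end{enumerate}
The sequence is \emph{optimal} if it minimizes $\sum_i w(z_i)$.
\end{definition}

The zero terms at open ends do not appear in~\cite{DHP}. They add no constraint, since at an open end condition~2 follows from condition~3 or~4.

\section{Computation}\label{sec:comp}

Fix an admissible interval. Replacing $f$ by $-f$ and reading $\F$ backward exchanges birth and death in all the definitions above. We may therefore assume that the interval is not open-closed.

\subsection{Overview}

We first name the complex $Z_i$ in which $z_i$ must lie, and the complex $D_i$ in which $z_{i-1}+z_i$ must bound. Put $Z_i=R_i$ for $b\le i<d$ and $D_i=C_i$ for $b<i<d$. The ends are given by the following table, whose last column refers to $(p+1)$-chains $A_i\subseteq D_i$.
\begin{center}
\begin{tabular}{llll}
\toprule
 & cycle lies in & chain lies in & end condition\\
\midrule
closed birth & $Z_{b-1}=K_\beta$ & $D_b=C_b$ & $\sigma_{\beta-1}\in z_{b-1}$\\
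open birth & $Z_{b-1}=\varnothing$ & $D_b=K_{\beta-1}$ & $\sigma_{\beta-1}\in A_b$\\
closed death & $Z_d=K_\delta$ & $D_d=C_d$ & $\sigma_\delta\in z_d$\\
open death & $Z_d=\varnothing$ & $D_d=K_{\delta+1}$ & $\sigma_\delta\in A_d$\\
\bottomrule
\end{tabular}
\end{center}
Always $D_i\subseteq C_i$. Admissibility enters only through the following observation:
\begin{equation}\label{eq:sep}
\text{for $i<d$, each of $Z_i$ and $D_i$ meets $Z_d$ in at most a single vertex.}
\end{equation}
Indeed, at an open death $Z_d$ is empty. For a closed-closed interval, $Z_i$ and $D_i$ lie in $K(-\infty,\alpha_d]$, while $Z_d$ lies in $K[\alpha_d,\infty)$.

We look for cycles $z_i\subseteq Z_i$ and chains $A_i\subseteq D_i$ satisfying the end conditions and
\begin{equation}\label{eq:A}
\partial A_i=z_{i-1}+z_i\qquad(b\le i\le d).
\end{equation}
Substitute $B_i=A_{i+1}+\dots+A_d$ for $b-1\le i\le d$, so that $B_d=0$. The requirement $A_i\subseteq D_i$ now says that $B_{i-1}$ and $B_i$ agree outside $D_i$, and \eqref{eq:A} is equivalent to
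\begin{equation}\label{eq:B}
\partial B_i=z_i+z_d\qquad(b-1\le i<d).
\end{equation}
By~\eqref{eq:dual}, each $\partial B_i$ is a cut of the dual graph. So we take one copy of the dual graph for each $B_i$, and glue consecutive copies where the chains must agree. The cycle $z_d$ shows up in $d-b+1$ copies, which share its cost equally.

\subsection{Pseudocode}

\begin{algr}\label{alg}\
\begin{enumerate}
\item Take copies $b-1,\dots,d$ of the dual graph of $K$, with vertices $(\tau,i)$ and edges $(\sigma,i)$. Merge all outer vertices and the whole of copy $d$ into one vertex $o$, dropping the edges of copy $d$. For $b\le i\le d$ and every $(p+1)$-simplex $\tau\notin D_i$, merge $(\tau,i-1)$ with $(\tau,i)$. In the resulting graph $G$, give the edge $(\sigma,i)$ the weight
\[
\begin{cases}
w(\sigma)&\text{if }\sigma\in Z_i,\\
w(\sigma)/(d-b+1)&\text{if }\sigma\in Z_d,\\
\infty&\text{otherwise.}
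\end{cases}
\]
The cases are exclusive by~\eqref{eq:sep}.

\item Choose two pairs of vertices. The \emph{birth pair} $x,y$ consists of the ends of the edge $(\sigma_{\beta-1},b-1)$ if the birth is closed, and of $(\sigma_{\beta-1},b-1)$, $(\sigma_{\beta-1},b)$ if it is open. The \emph{death pair} $x',y'$ consists of the ends of the edge $(\sigma_\delta,d-1)$ if the death is closed, and of $(\sigma_\delta,d-1)$, $(\sigma_\delta,d)$ if it is open.

\item Compute a minimum cut between $\{x,x'\}$ and $\{y,y'\}$, and another between $\{x,y'\}$ and $\{y,x'\}$, skipping an instance whose two sets intersect. Let $S$ be the side of the lighter cut that avoids $o$.

\item With $B_i=\{\tau\mid(\tau,i)\in S\}$, return
\begin{equation}\label{eq:out}
z_i=\partial B_i\cap Z_i\quad(b-1\le i<d),\qquad z_d=\partial B_{d-1}\cap Z_d .
\end{equation}
\end{enumerate}
\end{algr}

\subsection{Correctness of the algorithm}

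Proposition~\ref{prop:chain} restates the definition in terms of chains, and Proposition~\ref{prop:exist} shows that it can be satisfied. Proposition~\ref{prop:cut} translates chains into cuts.

\begin{proposition}\label{prop:chain}
Cycles $z_i\subseteq Z_i$, $b-1\le i\le d$, form a sequence of levelset persistent $p$-cycles if and only if there are chains $A_i\subseteq D_i$ for which \eqref{eq:A} and both end conditions hold.
\end{proposition}
\begin{proof}
Only an open end needs comment, say an open death. The kernel of $\Hm_p(K_\delta)\to\Hm_p(K_{\delta+1})$ is spanned by $[\partial\sigma_\delta]$, and it is non-zero because an interval ends there. So condition~4 says that $z_{d-1}=\partial(\sigma_\delta+A)$ for some chain $A\subseteq K_\delta$. Equivalently, $z_{d-1}=\partial A_d$ for a chain $A_d$ with $\sigma_\delta\in A_d\subseteq K_{\delta+1}$.
\end{proof}

\begin{proposition}\label{prop:exist}
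The interval has a sequence of levelset persistent $p$-cycles.
\end{proposition}
\begin{proof}
Write $\Hm_p(\F)=\I\oplus\I'$, where $\I$ is the summand of the interval, with generators $g_j\in\Hm_p(K_j)$ for $\beta\le j\le\delta$. Put $z_i=0$ at an open end. Every other $Z_i$ is a complex $K_j$ of the interval, and we let $z_i$ represent $g_j$. If $C_i$ belongs to the interval, then $\F$ only grows from $Z_{i-1}$ to $C_i$ and only shrinks from $C_i$ to $Z_i$. Hence $z_{i-1}$ and $z_i$ both represent the generator at $C_i$.

At an open death, $z_{d-1}$ represents $g_\delta\neq0$, which maps to zero in $\Hm_p(K_{\delta+1})$. At a closed death, the image of $\Hm_p(K_{\delta+1})$ lies in $\I'$ and so misses $g_\delta$. Thus $z_d\not\subseteq K_{\delta+1}$, that is, $\sigma_\delta\in z_d$. The birth is symmetric.
\end{proof}

For any vertex set $S$ of $G$ avoiding $o$, put $B_i=\{\tau\mid(\tau,i)\in S\}$ and $A_i=B_{i-1}+B_i$. The merges in Step~1 say precisely that $B_d=0$ and $A_i\subseteq D_i$. So $S\mapsto(A_b,\dots,A_d)$ is a bijection onto all tuples of $(p+1)$-chains $A_i\subseteq D_i$.

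\begin{proposition}\label{prop:cut}
A vertex set $S$ avoiding $o$ has finite weight if and only if there are $p$-cycles $z_i\subseteq Z_i$ satisfying~\eqref{eq:A}. In that case the cycles are given by~\eqref{eq:out}, we have $w(S)=\sum_i w(z_i)$, and $S$ splits both pairs exactly when both end conditions hold.
\end{proposition}
\begin{proof}
By~\eqref{eq:dual}, the edges of copy $i$ that cross $S$ are the simplices of $\partial B_i$.

Suppose that cycles $z_i\subseteq Z_i$ satisfy~\eqref{eq:A}, and hence~\eqref{eq:B}. By~\eqref{eq:sep}, $\partial B_i$ is the disjoint union of $z_i$ and $z_d$. This gives~\eqref{eq:out}. It also shows that copy $i$ contributes $w(z_i)+w(z_d)/(d-b+1)$ to $w(S)$, and these terms add up to $\sum_{i=b-1}^d w(z_i)$. At an open birth, the birth pair is split exactly when $\sigma_{\beta-1}\in B_{b-1}+B_b=A_b$. At a closed birth, it is split exactly when $\sigma_{\beta-1}\in\partial B_{b-1}$, which means $\sigma_{\beta-1}\in z_{b-1}$ because $\sigma_{\beta-1}\in Z_{b-1}$. In the same way, the death pair is split exactly when $\sigma_\delta\in A_d$ at an open death, or $\sigma_\delta\in z_d$ at a closed one.

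Conversely, suppose that $w(S)<\infty$, so that $\partial B_i\subseteq Z_i\cup Z_d$ for all $i<d$. For $b\le i<d$, the chain $\partial B_{i-1}+\partial B_i=\partial A_i$ lies in $D_i$, and by~\eqref{eq:sep} it has no simplex in $Z_d$. Hence $\partial B_i\cap Z_d$ is the same for all $i<d$, and the chains~\eqref{eq:out} satisfy~\eqref{eq:B}. Taking boundaries in~\eqref{eq:B} gives $\partial z_i=\partial z_d$. This chain lies in $Z_i\cap Z_d$, so it is zero or a single vertex. A single vertex is not a boundary, so all the $z_i$ are cycles.
\end{proof}

\begin{theorem}\label{thm:alg}
For every admissible interval, Algorithm~\ref{alg} returns an optimal sequence of levelset persistent $p$-cycles.
\end{theorem}
\begin{proof}
Consider the vertex sets of finite weight that avoid $o$ and split both pairs. By Propositions~\ref{prop:chain} and~\ref{prop:cut}, formula~\eqref{eq:out} maps them onto the sequences of levelset persistent $p$-cycles, and it preserves weight. By Proposition~\ref{prop:exist}, such a set exists. A set that splits both pairs puts $x$ on the same side as either $x'$ or $y'$, so Step~3 finds a lightest one.
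\end{proof}

\paragraph{Complexity.}
A simplex lies in at most two of the complexes $C_i$. Hence the copies of a $(p+1)$-simplex merge into at most three vertices of $G$. Likewise, the edges $(\sigma,i-1)$ and $(\sigma,i)$ have the same ends unless a coface of $\sigma$ lies in $D_i$, which forces $\sigma\in C_i$. So after parallel edges are combined, $G$ has $O(n)$ vertices and edges. There are $O(n)$ copies, so building $G$ and reading off the cycles take $O(n^2)$ time. Replace $\infty$ by a number exceeding the sum of all finite edge weights. Each of the two minimum cuts then takes $O(n^2)$ time by~\cite{Orlin}.

\begin{remark}
This section used neither compatibility nor the fact that the $\alpha_i$ are critical. It remains valid if some critical values are discarded, as~\cite{DHP} suggests doing in practice.
\end{remark}

\section{Admissible intervals and the classical levelset barcode}\label{sec:classical}

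It remains to check that every levelset interval is admissible. We then show that admissibility cannot be dropped from Theorem~\ref{thm:alg}.

\subsection{Classical levelset zigzag}

For $s\le t$, let $M(s,t)=\Hm_p(f^{-1}[s,t])$, with the maps induced by inclusion. We use the structure theorem of~\cite{CdSM,BEMP}, in the form given in~\cite[Theorem~4.7]{BL}.

\begin{fact}
The module $M$ is a direct sum of modules, each equal to $\mathbb{Z}_2$ on a \emph{block} of pairs $(s,t)$, with identity maps, and to zero elsewhere. A block has one of the forms
\[
\{a<s,\ t<c\},\qquad\{a\le t<c\},\qquad\{a<s\le c\},\qquad\{a\le t,\ s\le c\},
\]
with $a<c$ in the first three. These meet the diagonal $s=t$ in $(a,c)$, $[a,c)$, $(a,c]$, and $[a,c]$, respectively, the last being empty if $c<a$. The non-empty intersections form the classical $p$-th levelset barcode of $f$.
\end{fact}

Here $a$ and $c$ are values of vertices, since $M$ vanishes outside the range of $f$ and changes only at such values. If a block meets the diagonal, then $a$ and $c$ are $p$-th critical: at either of them, one of the maps~\eqref{eq:crit} fails to be an isomorphism on that summand.

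\subsection{Equivalence}

\begin{theorem}\label{thm:classical}
The intervals of the classical $p$-th levelset barcode correspond bijectively to the admissible intervals of $\PD_p(\F)$, with the same types and endpoints.
\end{theorem}
\begin{proof}
Slide a window $[s,t]$ upward. Start with $t$ just below $\alpha_1$ and $s$ below both $t$ and all values of $f$. For $i=1,\dots,m$, raise $t$ to just below $\alpha_{i+1}$ (above all values of $f$ if $i=m$), and then raise $s$ to just above $\alpha_i$. Record the initial window, and a new one each time an end has passed a vertex value. The complexes $K[s,t]$ form the subsequence of $\F$ that adds and deletes whole stars. This subsequence contains $\Lc$.

For each window there is an $i$ such that vertices below the window have values at most $\alpha_i$, and vertices above it have values at least $\alpha_{i+1}$. By compatibility, no simplex has vertices on both sides. So each point of $f^{-1}[s,t]$ has positive barycentric weight on vertices inside the window. Shrinking its other weights to zero, and renormalizing, moves it along a segment in $f^{-1}[s,t]$. This is a deformation retraction onto $K[s,t]$.

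The homology of the subsequence is therefore the restriction of $M$ to the windows. By uniqueness of barcodes, the intervals of $\PD_p(\F)$ that contain a complex of $\Lc$ are matched with the blocks that contain the window of a complex of $\Lc$. The creator belongs to the star at which the window enters the block, and the destroyer to the star at which it leaves.

Let a block meet the diagonal, so that $a=\alpha_b$ and $c=\alpha_d$ for some $b\le d$. The condition $a\le t$ starts to hold when the lower star of $v_b$ is added, and $a<s$ when its upper star is deleted. The condition $t<c$ stops holding when the lower star of $v_d$ is added, and $s\le c$ when its upper star is deleted. So the block is matched with an interval of the same type and endpoints. If both ends are closed, then $K_\beta\subseteq K(\alpha_{b-1},\alpha_b]$ and $K_\delta\subseteq K[\alpha_d,\alpha_{d+1})$, so the interval is admissible.

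Every other block is $\{a\le t,\ s\le c\}$ with $c<a$. Suppose it is matched with an interval that has a creator and a destroyer. The creator is added and has a vertex of value $a$, while the destroyer is deleted and has a vertex of value $c$. So both ends are closed, and admissibility would give $a\le\alpha_b\le\alpha_d\le c$, a contradiction.
\end{proof}

Together with Theorem~\ref{thm:alg} and the time bound, this gives the main theorem of~\cite{DHP}. As there, the interval is supplied together with its positions in $\F$.

\begin{corollary}
Let $p\ge1$, let $K$ be a weighted weak $(p+1)$-pseudomanifold with $n$ simplices, and let $f$ be a PL function with distinct vertex values, with which $K$ is compatible. For every interval of the $p$-th levelset barcode of $f$, of any of the four types, an optimal sequence of levelset persistent $p$-cycles can be computed in $O(n^2)$ time.
\end{corollary}

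\subsection{The remaining intervals}

Nothing above depends on this subsection. It shows that blocks missing the diagonal can produce intervals of $\PD_p(\Lc)$, and that these have to be excluded. We use the following result of~\cite{DHM}, where the problem is called WPCYC-INF: for $p\ge2$, given a weighted $p$-dimensional complex $Y$ and a $p$-simplex $\sigma$ lying on some $p$-cycle, it is NP-hard to find a lightest $p$-cycle containing $\sigma$. (In the terms of~\cite{DHM}, $Y$ is the $p$-skeleton of the complex in which an infinite interval is born.)

\begin{theorem}\label{thm:hard}
For every $p\ge1$, the barcode $\PD_p(\Lc)$ can contain a closed-closed interval that is absent from the classical levelset barcode. For $p\ge2$, computing optimal sequences for such intervals is NP-hard.
\end{theorem}
\begin{proof}
Take any $p$-dimensional $Y$ with a $p$-simplex $\sigma$ on a $p$-cycle $z^*$. Let $K$ be the disjoint union of $Y$ and the suspension $\Sigma$ of the boundary of a $(p+1)$-simplex. This is a weak $(p+1)$-pseudomanifold. Give the poles of $\Sigma$ the values $0$ and $3$. Give all other vertices distinct values in $(1,2)$, so that $\sigma$ contains the highest and the lowest vertex of $Y$.

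On $\Sigma$, the function $f$ increases along every meridian, so the levelsets over $(0,3)$ form a product family of $p$-spheres. The levelsets of $Y$ have dimension less than $p$, and thin slabs deformation retract onto them, so $Y$ contributes nothing to~\eqref{eq:crit}. Hence the $p$-th critical values are $0$ and $3$, the complex is compatible, and the classical barcode consists of $(0,3)$ alone.

All of $Y$ is added during the first arrow of $\Lc$ and deleted during the last. Choose $\F$ so that $\sigma$ is the last simplex of $Y$ to be added and the first to be deleted. The homology $\Hm_p$ of a subcomplex of $Y$ is its group of $p$-cycles. So $z^*$, at the positions where $\sigma$ is present, spans a summand of $\Hm_p(\F)$, complementary to the cycles of $Y$ that avoid $\sigma$ together with the homology coming from $\Sigma$. This summand gives the closed-closed interval $[0,3]$, with creator and destroyer $\sigma$.

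In any sequence $z_0,z_1,z_2$ for this interval, the parts lying in $Y$ are homologous in $Y$, hence equal, and they contain $\sigma$. Conversely, any $p$-cycle $z$ of $Y$ containing $\sigma$ gives the sequence $z,z,z$. So an optimal sequence yields a lightest $p$-cycle of $Y$ containing $\sigma$.
\end{proof}

\end{document}
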